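\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\TP}{{\rm T}\mathbb{P}^3}
\newcommand{\sing}{\operatorname{Sing}}
\newtheorem{theorem}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Codimension one distributions of arbitrary degree on $\PP^3$]{Codimension one distributions of arbitrary degree on the three-dimensional projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For codimension one distributions of any degree $d$ on $\PP^3$, we find the second Chern classes that occur for the tangent sheaf, the largest third Chern class for each of them, and the optimal stability threshold. Almost all pairs allowed by these bounds occur as $d\to\infty$. For $d=3$ we determine all the Chern classes and the stability.
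\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{codimension one distribution} of degree $d$ on the complex projective space $\PP^3$ is defined by a form $\omega\in H^0(\Omega^1_{\PP^3}(d+2))$ whose zero scheme $Z$ has dimension at most one. It gives an exact sequence
\[
\sD~:~0\longrightarrow T_\sD\longrightarrow \TP\stackrel{\omega}{\longrightarrow}\sI_Z(d+2)\longrightarrow 0,
\]
in which the \emph{tangent sheaf} $T_\sD$ is reflexive of rank $2$ with $c_1(T_\sD)=2-d$. We write $\sing_1(\sD)$ for the largest Cohen--Macaulay curve in $Z$.

Calvo-Andrade, Corr\^ea and Jardim \cite{CCJ} proposed to classify distributions by the invariants of $T_\sD$, and did so for $d\le1$. Galeano, Jardim and Muniz \cite{GJM} settled the case $d=2$. Only partial results are known in higher degree. For $d=3$, Galeano and Chaljub \cite{GC} proved stability when $c_2\ge3$, gave a list of $89$ candidates for $(c_2,c_3)$, and realized a few of them. For arbitrary $d$, there are the bounds $1-d\le c_2\le d^2+2$ and a sufficient condition for stability in \cite{CCJ}, and Barbassa \cite{B} described the tangent sheaves that have a global section. Muniz \cite{M} improved the upper bound on $c_2$ for integrable distributions.

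We extend the results of \cite{GJM} on Chern classes and stability to every degree. It is convenient to replace $c_2$ by
\[
m:=c_2(T_\sD(-1))=c_2(T_\sD)+d-1.
\]
If $m\ge1$, let $s$ be the least positive integer with $m\le sd+1$, and write $m=st-\rho$ with $0\le\rho<s$. Put $\delta=d^2+d+1-m$, $B_d(0)=0$, and
\[
B_d(m)=\begin{cases}
m(s+t-d)-\rho(s+t-\rho-1), & 1\le m\le d^2,\ m\ne sd+1;\\
d(s^2+1), & m=sd+1\le d^2;\\
d^3+2d^2+2d-\delta(3d+1-\delta), & m>d^2.
\end{cases}
\]

\begin{mthm}
For codimension one distributions of degree $d\ge2$ on $\PP^3$ the following hold.
\begin{enumerate}
\item A value of $m$ occurs if and only if $m=0$, or $1\le m\le d^2+d+1$ and $m\ge s(d-s)$.
\item $T_\sD$ is $\mu$-stable if $m>d\lfloor d/2\rfloor+1$, and $\mu$-semistable if $m>d\lfloor (d-1)/2\rfloor+1$. For $d\ge3$ neither threshold can be lowered.
\item For each $m$ as in {\rm(1)}, the maximum of $c_3(T_\sD)$ is exactly $B_d(m)$.
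\item There is an absolute constant $K$ such that every pair $(m,c_3)$ with $1\le m\le d^2$, $c_3\equiv dm \pmod 2$ and
\[
Kd^{8/3}\le c_3\le m^2/d-Kd^{8/3}
\]
occurs.
\item For $d=3$, the pairs $(c_2(T_\sD),c_3(T_\sD))$ that occur are exactly the $63$ pairs in Table \ref{table}, and stability is as indicated there.
\end{enumerate}
\end{mthm}

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|}\hline
$c_2(T_\sD)$ & $c_3(T_\sD)$ & $\deg\sing_1(\sD)$ & $T_\sD$\\ \hline\hline
11 & 51 & 0 & stable\\ \hline
10 & 42 & 1 & stable\\ \hline
9 & $29,31,33,35$ & 2 & stable\\ \hline
8 & $16,18,\dots,30$ & 3 & stable\\ \hline
7 & $3$; \ $7,9,\dots,23$; \ $27$ & 4 & stable\\ \hline
6 & $0,2,\dots,20$ & 5 & stable\\ \hline
5 & $1,3,\dots,15$ & 6 & stable\\ \hline
4 & $0,2,\dots,12$ & 7 & stable\\ \hline
3 & $1,3,5,7$ & 8 & stable\\ \hline
2 & $0,2,4,6$ & 9 & stable iff $c_3\ne6$\\ \hline
1 & $1,3$ & 10 & stable iff $c_3\ne3$\\ \hline
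0 & 0 & 11 & split\\ \hline
$-2$ & 0 & 13 & split\\ \hline
\end{tabular}
\medskip
\caption{Codimension one distributions of degree $3$.}\label{table}
\end{table}

One always has $c_3\ge0$ and $c_3\equiv dm\pmod2$. The definition gives $B_d(m)\le m^2/d+3d^2$. Hence item (4) realizes all but a proportion $O(d^{-1/3})$ of the pairs allowed by (1) and (3), and the number of pairs $(c_2,c_3)$ in degree $d$ is $d^5/6+O(d^{14/3})$. For $d=2$, the numbers $B_2(0),\dots,B_2(7)$ are $0,0,2,4,8,10,14,20$, the maxima found in \cite{GJM}.

The bounds are proved in Section \ref{sec:bounds}. They come from a scheme $\Delta$ of length $m$ in a general plane, which contains the corresponding fibre of the Gauss map. We treat $\Delta$ by the method of Gruson--Peskine \cite{GP} and Harris \cite{Ha} for the genus of space curves. The main difficulty is that $\Delta$ need not be reduced, so uniform position is unavailable. The gaps in (1) resemble those found by du Plessis and Wall \cite{dPW} for Tjurina numbers and by Ellia \cite{E} for globally generated bundles on $\PP^2$.

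The existence statements in (1)--(4) are proved in Sections \ref{sec:max} and \ref{sec:dense}, using the tools of Section \ref{sec:basic}. Degree $3$ is treated in Section \ref{sec:three}. No computer calculation is needed.

Two problems remain open. For $d\ge4$ we do not decide all the pairs outside the range of (4), and the row $c_2=7$ shows that the values of $c_3$ can have gaps. We also do not list the spectra in degree $3$.

\section{Preliminaries and notation}

\subsection{Chern classes}
Curves are locally Cohen--Macaulay, and $d\ge2$. Given $\sD$, put $E=T_\sD(-1)$, $C=\sing_1(\sD)$, $\delta=\deg C$ and $\chi=\chi(\OO_C)$. Then $c_1(E)=-d$, and \cite[Theorem 3.1]{CCJ} reads
\begin{equation}\label{eq:chern}
\begin{split}
m&=c_2(E)=d^2+d+1-\delta,\\
c_3&=c_3(E)=d^3+2d^2+2d-(3d-2)\delta-2\chi\ \ge0.
\end{split}
\end{equation}
We identify $\omega$ with $\sum A_idx_i$, where the \emph{coefficients} $A_i$ have degree $d+1$ and satisfy the Euler relation $\sum x_iA_i=0$.

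A curve of degree $\delta$ has genus at most $\binom{\delta-1}{2}$, with equality for plane curves. If it is not planar and $\delta\ge3$, its genus is at most $\binom{\delta-2}2$; see \cite{H2}.

\begin{lemma}\label{lem:V}
Let $V$ be a rank $2$ bundle on $\PP^2$ with $c_1\le0$ and $H^0(V(-1))=0$. Then $c_2\ge0$, with equality only if $V=\OO\oplus\OO(c_1)$.
\end{lemma}
\begin{proof}
Let $k\ge0$ be minimal with $H^0(V(k))\ne0$. A nonzero section has a finite zero scheme, of length $c_2+k(c_1+k)$. This settles the case $k=0$, and gives $c_2>0$ if $0<k<-c_1$. In the remaining case $V$ is stable, so $4c_2>c_1^2$ by Schwarzenberger's inequality.
\end{proof}

\subsection{Finite subschemes of the plane}
The \emph{$h$-vector} $(h_i)$ of a finite scheme $\Delta\subset\PP^2$ is the first difference of its Hilbert function. Thus $h^1(\sI_\Delta(j))=\sum_{i>j}h_i$. If $h_i=0$ for $i\ge n$, the homogeneous ideal $I_\Delta$ has generators of degree $\le n$ and syzygies of degree $\le n+1$. If $r$ is the least degree of a curve containing $\Delta$, then
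\begin{equation}\label{eq:shape}
h_i=i+1\ \text{ for } 0\le i<r,\qquad h_{r-1}\ge h_r\ge h_{r+1}\ge\cdots.
\end{equation}
A \emph{flat} is an index $k$ with $0<h_k=h_{k+1}<r$. We use two known results.

\begin{itemize}
\item[(D)] (Davis \cite{D}, Ellia--Peskine \cite{EP}.) If $k$ is a flat and $e=h_k$, there is a curve $P$ of degree $e$ such that $\Delta\cap P$ has $h$-vector $\min(h_i,e)$, and the scheme defined by $(I_\Delta:P)$ has $h$-vector $\max(h_{i+e}-e,0)$.
\item[(S)] (Strano \cite{S}; for arbitrary curves, the Socle Lemma of \cite{HU} applied to $H^1_*(\sI_C)$.) Let $\Gamma$ be a general plane section of a curve $C\subset\PP^3$. If all minimal syzygies of $I_\Gamma$ have degree $\ge n+3$, then every form of degree $\le n$ in $I_\Gamma$ lifts to $I_C$.
\end{itemize}

The next comparison is the one behind Halphen's bound \cite{GP,Ha}.

\begin{lemma}\label{lem:num}
Let $m=st-\rho$ with $0\le\rho<s\le t$. Let $h^*$ be obtained from the $h$-vector of a complete intersection of type $(s,t)$ by lowering its last $\rho$ nonzero entries by one. Let $h$ be a sequence of nonnegative integers with sum $m$, satisfying \eqref{eq:shape} with $r\ge s$, and without flats. Then
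\[
\sum_i(2i+2-d)h_i\le\sum_i(2i+2-d)h^*_i=m(s+t-d)-\rho(s+t-\rho-1),
\]
and the two sums differ by at least $2$ unless $h=h^*$.
\end{lemma}
\begin{proof}
The $h$-vector of the complete intersection is symmetric and supported on $[0,s+t-2]$, which gives the value of the second sum. If $h\ne h^*$, let $k$ be the first index with $h_k<h^*_k$. As $h_k^*\le\min(k+1,s)$, we have $k\ge r$ and $h_k<r$. Hence $h_{k+i}\le\max(0,h_k^*-1-i)\le h^*_{k+i}$ for $i\ge0$. So $\sum(2i-2k+1)(h_i-h_i^*)<0$, that is, $\sum ih_i<\sum ih_i^*$.
\end{proof}

\subsection{Restriction to a general plane}
Let $\gamma\colon\PP^3\setminus Z\to\check\PP^3$ be the Gauss map, given by the coefficients of $\omega$. Let $H$ be a general plane. Then $E_H$ is locally free, $Z\cap H$ equals $\Gamma:=C\cap H$, and $\gamma^{-1}(H)$ is finite and reduced, possibly empty.

The pullback $\omega_H$ of $\omega$ to $H$ vanishes on a scheme $W$ supported on $\Gamma\cup\gamma^{-1}(H)$. Thus $W$ is finite, of length $c_2(\Omega^1_H(d+2))=d^2+d+1$. Compare the surjections ${\rm T}H(-1)\to\sI_W(d+1)$ and $\TP(-1)|_H\to\sI_\Gamma(d+1)$. The Snake Lemma gives
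\begin{equation}\label{eq:Delta}
0\longrightarrow\OO_H(-d)\longrightarrow E_H\longrightarrow\sI_\Delta\longrightarrow0,
\end{equation}
where $\OO_\Delta\simeq\sI_\Gamma/\sI_W$. So $\sI_\Delta=(\sI_W:\sI_\Gamma)$, and $\Delta$ has length $m$. Outside $\Gamma$, the schemes $\Delta$, $W$ and $\gamma^{-1}(H)$ coincide.

At $q\in\Gamma$ the map ${\rm T}_q\PP^3\to\sI_C\otimes\mathbb C(q)=\sI_\Gamma\otimes\mathbb C(q)$ induced by $\omega$ is surjective, and its target has dimension at least $2$. Call a point of $C$ \emph{thick} if this map is an isomorphism.

\begin{lemma}\label{lem:thick}
Every $q\in\Gamma\cap\Delta$ is thick, and $\sI_{W,q}\subset\mathfrak m_q\sI_{\Delta,q}$.
\end{lemma}
\begin{proof}
If $q\in\Gamma$ is not thick, the kernel is a tangent direction at $q$. As $q$ moves on $C$, the planes containing $q$ and this direction form a family of dimension at most $2$, which $H$ avoids. Hence $\sI_{W,q}=\sI_{\Gamma,q}$ and $q\notin\Delta$.

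If $q$ is thick, the $3\times2$ matrix of $E_H\to\TP(-1)|_H$ vanishes at $q$. Its row normal to $H$ generates $\sI_\Delta$, and the two minors involving that row generate $\sI_W$.
\end{proof}

\begin{lemma}\label{lem:curve}
For any curve $P\subset H$ of degree $e\ge1$, the length of $W\cap P$ is at most $ed+1$. If equality holds, $(\sI_W:P)$ is generated by two forms of degrees $d+1-e$ and $d$.
\end{lemma}
\begin{proof}
The kernel $V$ of the surjection ${\rm T}H(-1)\to\sI_{W\cap P/P}(d+1)$ is locally free, because the target is pure of dimension one. It has $c_1=1-e$, $c_2=ed+1-\operatorname{length}(W\cap P)$ and $H^0(V(-1))=0$. It maps onto $(\sI_W:P)(d+1-e)$. Apply Lemma \ref{lem:V}.
\end{proof}

\section{Basic constructions}\label{sec:basic}

The first lemma weakens the hypothesis of \cite[Corollary A.4]{CCJ}. The second complements the construction of forms from syzygies in \cite{CJM}.

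\begin{lemma}\label{lem:sheaf}
Let $E$ be a rank $2$ reflexive sheaf with $c_1=-d$, such that $E(d)$ is globally generated outside a set of dimension at most one. Then $E(1)$ is the tangent sheaf of a distribution of degree $d$.
\end{lemma}
\begin{proof}
Outside a set of dimension at most one, $E^\vee\otimes\TP(-1)=E(d)\otimes\TP(-1)$ is locally free and globally generated. So a general map $E\to\TP(-1)$ drops rank in codimension at least $2$. Being reflexive, $E$ then equals its saturation.
\end{proof}

\begin{lemma}\label{lem:form}
Let $C$ be a curve that is generically a local complete intersection, and let $\omega_0\in H^0(\Omega^1_{\PP^3}(d+2))$, possibly zero, vanish on $C$. Suppose that $H^0(\sI_C(d))$ and the coefficients of $\omega_0$ generate $\sI_C$ outside a finite set. Then $C=\sing_1(\sD)$ for some $\sD$ of degree $d$.
\end{lemma}
\begin{proof}
Take $\omega=\omega_0+\sum f_i\eta_i$, with $f_i$ a basis of $H^0(\sI_C(d))$ and $\eta_i$ general sections of the globally generated bundle $\Omega^1_{\PP^3}(2)$. Outside the base locus of the $f_i$, the zeros of $\omega$ are finite in number. On the base locus $\omega=\omega_0$, so there too $\omega$ has finitely many zeros off $C$.

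At a general point $q$ of a component of $C$, the map ${\rm T}_q\PP^3\to\sI_C\otimes\mathbb C(q)\simeq\mathbb C^2$ given by $\omega_0$ is surjective modulo the span of the $f_i$. We add to it a general map into that span, and the sum is surjective.
\end{proof}

\section{Bounds for the Chern classes}\label{sec:bounds}

Let $h$ be the $h$-vector of $\Delta$ for general $H$, and $r$ the least degree of a curve through $\Delta$.

\subsection{The second Chern class and stability}
Clearly $0\le m\le d^2+d+1$. Suppose $m\ge1$. Lemma \ref{lem:curve} gives $m\le rd+1$, so $r\ge s$. By \eqref{eq:Delta}, $H^0(E_H(j))=0$ for $j<\min(s,d)$, and therefore $H^0(E(j))=0$ for these $j$.

If $2s\le d$, Lemma \ref{lem:V} applied to $E_H(s)$ gives $m\ge s(d-s)$. If $2s>d$, then $s\ge2$ and $m\ge(s-1)d+2>s(d-s)$. This is the necessity in item (1).

If $E$ is not $\mu$-stable, respectively not $\mu$-semistable, then $H^0(E(j))\ne0$ for $j=\lfloor d/2\rfloor$, respectively $j=\lfloor(d-1)/2\rfloor$. Then $s\le j$ and $m\le jd+1$. This proves the first sentence of item (2).

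\subsection{The third Chern class}
For $k\gg0$, Riemann--Roch gives
\[
h^0(E(k))=\tbinom{k+3}3+\tbinom{k-d+3}3-mk+\tfrac12\bigl(c_3+(d-4)m\bigr).
\]
On the other hand, \eqref{eq:Delta} gives
\[
h^0(E(k))\le\sum_{j\le k}h^0(E_H(j))=\tbinom{k+3}3+\tbinom{k-d+3}3-\sum_i(k+1-i)h_i.
\]
Hence
\begin{equation}\label{eq:c3h}
c_3\le\sum_i(2i+2-d)h_i.
\end{equation}
To apply Lemma \ref{lem:num} we must control the flats of $h$.

\begin{proposition}\label{prop:flat}
Suppose that $h$ has a flat $k$, and put $e=h_k$. Then $k=d-1$ and $h_{d+i}\le\max(e-1-i,0)$ for all $i\ge1$. Moreover, this inequality is strict for some $i\ge 1$.
\end{proposition}
\begin{proof}
Take $P$ as in (D). Put $\Delta_1=\Delta\cap P$, and let $\Delta_2$ be defined by $(I_\Delta:P)$. It is nonempty because $e<r$.

\emph{Step 1: the position of the flat.}
The $h$-vector of $\Delta_1$ shows that $P$ divides all forms of degree $\le k+1$ in $I_{\Delta_1}$. The coefficients of $\omega_H$ lie in this ideal and have no common factor. Thus $k\le d-1$.

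The kernel of $E_H\to\sI_\Delta\to\OO_P$ is a locally free extension of $\sI_{\Delta_2}(-e)$ by $\OO_H(-d)$. It cannot split, so $H^1(\sI_{\Delta_2}(d-e-3))\neq0$ by Serre duality. Thus $h_j>e$ for some $j\ge d-2$. Therefore $k=d-1$, and there is no other flat.

The forms of degree $d+1$ in $I_{\Delta_1}$ span, modulo $P$, a space of dimension $e-h_{d+1}$. If this dimension is at most one, the coefficients of $\omega_H$ are congruent to $\lambda_if$ modulo $P$, with $f$ prime to $P$ and constants $\lambda_i$ not all zero. The Euler relation then makes $P$ divide $\sum\lambda_ix_i$, so $e=1$. Hence $h_{d+1}\le e-2$ if $e\ge2$. As there is no further flat, the stated inequalities follow for every $e$.

\emph{Step 2: consequences of equality.}
Suppose from now on that all these inequalities are equalities. Then $\Delta_1$ has length $\sum\min(h_i,e)=ed+1$, so $\Delta\cap P=W\cap P$ by Lemma \ref{lem:curve}. At a point of $\Gamma\cap P$, Lemma \ref{lem:thick} and Nakayama's lemma would give $\sI_\Delta\OO_P=0$, which is impossible. So $P\cap\Gamma=\emptyset$ and $\Delta_1\subset\gamma^{-1}(H)$. In particular $\gamma$ is dominant.

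The ideal $I_{\Delta_2}$ has generators of degree $\le d-1-e$ and syzygies of degree $\le d-e$. Hence $P$ is the greatest common divisor of $H^0(\sI_\Delta(d))$, and it depends algebraically on $H$. The points $p$ lying on the curve $P$ of the plane $\gamma(p)$ form a constructible subset of $\PP^3$ that dominates $\check\PP^3$. It is therefore dense, and contains the whole general fibre of $\gamma$.

Thus $\Delta_1=\gamma^{-1}(H)$. It follows that $W=\Delta_1\sqcup W'$ and $\Delta=\Delta_1\sqcup\Delta_2$, with $W'$ and $\Delta_2$ supported on $\Gamma$.

\emph{Step 3: the case $e\ge2$.}
Put $a=d+1-e\le d-1$. By Lemma \ref{lem:curve}, $I_{W'}=(Q,Q')$ with $\deg Q=a$ and $\deg Q'=d$. This complete intersection links $\Delta_2$ to $\Gamma$. By the mapping cone, $I_\Gamma$ is generated by $Q$, $Q'$ and forms of degree $\ge a+d-(d-e)=d+1$, and its syzygies have degree $\ge a+d-(d-1-e)=d+2$.

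By (S), $Q$ lifts to a form $\Sigma\in H^0(\sI_C(a))$. This space has dimension one, since $Q$ spans $I_\Gamma$ in degrees $\le a$. So $\Sigma$ does not depend on $H$, up to a scalar.

Take $q\in\Delta_2$. It is thick by Lemma \ref{lem:thick}. Under the isomorphism $\sI_C\otimes\mathbb C(q)\simeq{\rm T}_q\PP^3$, the ideal $\sI_{W,q}=(Q,Q')$ maps onto the plane ${\rm T}_qH$. Hence $\Sigma$ defines a nonzero vector in ${\rm T}_qH$. But the planes containing a thick point of $C$ and the direction defined there by $\Sigma$ form a family of dimension at most $2$. This contradicts the generality of $H$.

\emph{Step 4: the case $e=1$.}
Now $P$ is a line $\Lambda(H)$, disjoint from $Z$, containing the $d+1$ points of $\gamma^{-1}(H)$. The pullback of $\omega$ to this line is a section of $\OO(d)$ with $d+1$ zeros, so the line is tangent to $\sD$. Thus $\gamma$ maps it with degree $d+1$ onto the pencil of planes containing it. It follows that $\Lambda(H')=\Lambda(H)$ for general $H'$ in that pencil.

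The closure of the image of $\Lambda$ is therefore an irreducible surface $S$ in the Grassmannian. All its lines are tangent to $\sD$. A general plane contains exactly one of them, because the graph of $\Lambda$ is dense in the incidence threefold of lines of $S$ and planes. A general point $p$ lies on $\Lambda(\gamma(p))$, and on no other line of $S$, since such a line is contained in $\gamma(p)$.

So $S$ has degree $2$ in the Pl\"ucker space and lies in two independent hyperplanes. Equivalently, its lines are tangent to two independent forms $\eta,\eta'\in H^0(\Omega^1_{\PP^3}(2))$. Since $H^0(\Omega^1_{\PP^3}(1))=0$, the product $\eta\wedge\eta'\in H^0(\Omega^2_{\PP^3}(4))=H^0(\TP)$ is nonzero. This vector field is tangent to the lines of $S$, so it is a section of $T_\sD=E(1)$. By \eqref{eq:Delta} we get $r\le1$, contradicting $e<r$.
\end{proof}

\begin{proposition}\label{prop:upper}
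Every distribution of degree $d$ satisfies $c_3\le B_d(m)$.
\end{proposition}
\begin{proof}
For $m=0$ use \eqref{eq:c3h}. For $m>d^2$ use \eqref{eq:chern} and $-2\chi\le\delta(\delta-3)$. Let $1\le m\le d^2$. Then $s\le d$ and $m>s(s-1)$, so $t\ge s$.

If $h$ has a flat, take the least $i$ giving strict inequality in Proposition \ref{prop:flat}, and move one unit from $h_d$ to $h_{d+i}$. The new sequence satisfies \eqref{eq:shape}, has no flats, and has a larger value of $\sum jh_j$. So the conclusion of Lemma \ref{lem:num} holds for $h$ in all cases. With \eqref{eq:c3h}, this finishes the proof when $m\ne sd+1$.

If $m=sd+1$, the bound of Lemma \ref{lem:num} is $d(s^2+1)+2$. So we may assume $h=h^*$, and then $\Delta$ lies on a curve $P$ of degree $s$. By Lemma \ref{lem:curve}, $(\sI_W:P)$ defines a complete intersection of type $(d+1-s,d)$. It is contained in $\Gamma$ and has the same length, so it equals $\Gamma$.

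The first difference of the Hilbert function of $C$ is at least the Hilbert function of $\Gamma$. Hence $\chi$ is at least its value for a complete intersection curve of type $(d+1-s,d)$. For that curve \eqref{eq:chern} gives $d(s^2+1)$.
\end{proof}

\section{Distributions with maximal \texorpdfstring{$c_3(T_\sD)$}{c3}}\label{sec:max}

We now realize $(m,B_d(m))$ for each $m$ in item (1), which completes the proof of items (1)--(3).

\subsection{Case \texorpdfstring{$m=0$, $m>d^2$ or $m=sd+1$}{of split sheaves and complete intersections}}
For $m=0$, apply Lemma \ref{lem:sheaf} to $\OO\oplus\OO(-d)$. For $m>d^2$, apply Lemma \ref{lem:form} to a plane curve of degree $\delta\le d$, empty if $\delta=0$.

For $m=sd+1\le d^2$, apply Lemma \ref{lem:form} to a complete intersection $\{f=g=0\}$ with $\deg f=d$ and $\deg g=d+1-s$. The resulting form is $f\eta+g\eta'$, and $\eta\wedge\eta'\in H^0(\TP(s-1))$ is a nonzero section of $E(s)$. Taking $s=\lfloor d/2\rfloor$ or $s=\lfloor(d-1)/2\rfloor$ shows that the thresholds in (2) are optimal.

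\subsection{The remaining values of \texorpdfstring{$m$}{m}}
Here $s\le t\le d$. The condition $m\ge s(d-s)$ gives $s+t\ge d$, strictly if $\rho>0$. If $\rho=0$, apply Lemma \ref{lem:sheaf} to the cokernel of a general map
\[
\OO(-s-t)\longrightarrow\OO(-s)\oplus\OO(-t)\oplus\OO(-d).
\]
It is reflexive, with $c_2=st$ and $c_3=st(s+t-d)$.

Let $\rho>0$. Put $(\alpha_1,\alpha_2,\alpha_3)=(s,t,s+t-\rho-1)$ and $(\beta_1,\beta_2)=(s+t-1,s+t-\rho)$. Then
\begin{equation}\label{eq:sums}
\textstyle\sum\beta_j=\sum\alpha_j,\quad \sum\beta_j^2-\sum\alpha_j^2=2m,\quad\sum\beta_j^3-\sum\alpha_j^3=3(B_d(m)+dm).
\end{equation}

Suppose $\alpha_3\le d$. Let $E$ be the cokernel of a general map
\[
\textstyle\bigoplus\OO(-\beta_j)\longrightarrow\OO(-d)\oplus\bigoplus\OO(-\alpha_j).
\]
The column of $\beta_2$ has three general entries of positive degree, and all entries in the column of $\beta_1$ have nonnegative degree. So the map drops rank on a finite set, and $E$ is reflexive. By \eqref{eq:sums} its Chern classes are $(-d,m,B_d(m))$. Lemma \ref{lem:sheaf} applies.

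Suppose $\alpha_3>d$. Take a general map
\[
\textstyle\OO(-d-2)\oplus\bigoplus\OO(\alpha_j-2d-1)\longrightarrow\OO(-d-1)^{\oplus3}\oplus\bigoplus\OO(\beta_j-2d-1).
\]
The column of $\alpha_3$ has two nonzero entries, of degrees $\rho$ and $1$, and vanishes on a curve. The other three columns are general sections of globally generated bundles. So the map drops rank in codimension $2$ and has rank at least $3$ everywhere. By the Hilbert--Burch theorem its cokernel is $\sI_C$, for a local complete intersection curve $C$.

The ideal has three generators $A_1,A_2,A_3$ of degree $d+1$, and two generators $g_1,g_2$ of degree less than $d$. The first column is a relation $\sum\ell_jA_j+\sum p_jg_j=0$, with $\ell_1,\ell_2,\ell_3$ independent linear forms. Lemma \ref{lem:form} therefore applies with
\[
\omega_0=\sum A_j\,d\ell_j+\sum \frac{g_j}{\deg p_j}\,dp_j.
\]
A resolution with generators of degrees $a_j$ and syzygies of degrees $b_j$ gives $2\delta=\sum b_j^2-\sum a_j^2$ and $6(2\delta-\chi)=\sum b_j^3-\sum a_j^3$. Substituting \eqref{eq:sums} yields $\delta=d^2+d+1-m$ and, by \eqref{eq:chern}, $c_3=B_d(m)$.

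\section{Distributions with intermediate \texorpdfstring{$c_3(T_\sD)$}{c3}}\label{sec:dense}

We prove item (4). All implied constants are absolute. By enlarging $K$ we may assume that $d$ is large.

Call a curve \emph{$e$-good} if it is a local complete intersection and is cut out, as a scheme, by forms of degree $e$. A general translate of an $e_1$-good curve is disjoint from a given $e_2$-good curve, and their union is $(e_1+e_2)$-good. By Lemma \ref{lem:form}, every $d$-good curve is $\sing_1(\sD)$ for some $\sD$ of degree $d$.

For $f\ge2$, the surface $xz^{f-1}+yw^{f-1}=0$ is smooth along the line $L=\{x=y=0\}$, and $L^2=2-f$ on it. Let $X(f,a,n)$ be the sum of the Cartier divisor $nL$ and a general section by a surface of degree $a\ge 0$. It is $\max(f,a+n)$-good, of degree $af+n$. Adjunction gives
\begin{equation}\label{eq:X}
-2\chi(\OO_{X(f,a,n)})=a^2f+2an-(f-2)n^2+(f-4)(af+n).
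\end{equation}
Put $k=\lceil2d^{1/3}\rceil$. We use two kinds of auxiliary curves to adjust the invariants.

\begin{itemize}
\item[(i)] The curve $X(b+2,0,n)$ has $\chi=n+b\binom n2$. Take a disjoint union of three of them, with $n=2,k,k^2$ and each $b\in[0,2k^2]$. It is $(6k^2+6)$-good, of degree $\delta_0=2+k+k^2$. We have $\binom k2\le2k^2$ and $\binom{k^2}2\le2k^2\binom k2$. So $\chi-\delta_0$ can be any integer in $[0,k^4(k^2-1)]$, an interval containing $[0,2d^2]$.
\item[(ii)] Every $j\in[0,2d]$ is the degree of a $2k^2$-good curve $Y_j$ with $\chi=O(dk^2)$. Take a complete intersection of type $(k^2,\lfloor j/k^2\rfloor)$ and a disjoint plane curve of degree less than $k^2$.
\end{itemize}

Let $e=8k^2+6=O(d^{2/3})$ and $f=d-e$. Given $m\le d^2$, put $\delta=d^2+d+1-m$, and choose $a\ge0$ with $f\le\delta-\delta_0-af<2f$. If $a>f$, then $m=O(ed)$ and the range in (4) is empty. Assume $a\le f$.

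For $0\le n\le f-a$, take the disjoint union of $X(f,a,n)$, of $Y_{\delta-\delta_0-af-n}$, and of a curve as in (i). It is $d$-good of degree $\delta$. Its Euler characteristic can be any integer in an interval $[\chi_n,\chi_n+2d^2]$, where $\chi_n$ is the value when all $b$ are zero. By \eqref{eq:X} and (ii), $|\chi_{n+1}-\chi_n|\le2d^2$. So every integer between $\chi_0$ and $\chi_{f-a}$ is attained.

By \eqref{eq:chern} and \eqref{eq:X}, the value $\chi_n$ corresponds to
\[
c_3=d\bigl((d-a)^2-n^2\bigr)+O(ed^2),\qquad\text{while}\qquad m=d(d-a)+O(ed).
\]
Thus $c_3=m^2/d+O(d^{8/3})$ for $n=0$, and $c_3=O(d^{8/3})$ for $n=f-a$. All values in between that are congruent to $dm$ modulo $2$ occur, which proves (4).

\section{Distributions of degree 3}\label{sec:three}

Now $c_2(T_\sD)=11-\delta=m-2$ and $c_3=51-7\delta-2\chi$. Pairs of integers will denote $(c_2(T_\sD),c_3)$ unless they are called bidegrees. Items (1) and (3) give the rows of Table \ref{table} and the largest entry of each row.

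If $T_\sD$ is not stable, then $H^0(T_\sD)\ne0$. By \cite[Lemma 4.3]{CCJ} and \cite[Proposition 3.8]{B}, it then splits or has Chern classes $(1,3)$ or $(2,6)$. Conversely, a stable reflexive sheaf with $c_1=-1$ has $c_2>0$ and $c_3\le c_2^2$ \cite[Theorem 8.2]{H1}. This gives the last column.

We use coordinates $x,y,z,w$, and put $I=(x,y)$ and $L=\{x=y=0\}$. Bidegrees refer to $(x,y)$ and $(z,w)$, and $d'$, $d''$ are the differentials in these two pairs of variables. An irreducible form $F_0$ of bidegree $(1,a+1)$, with $a\ge-1$, defines a double line $I^2+(F_0)$ with $\chi=a+2$; see \cite{N}.

\subsection{The pairs that do not occur}
Since $c_3\ge0$ and $c_3\equiv c_2\pmod 2$, only the rows with $\delta\le4$ need an argument. For $\delta\le1$ the value of $\chi$ is determined. No curve of degree $4$ has genus $2$, which excludes $(7,25)$. The next proposition excludes the other pairs missing from the table.

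\begin{proposition}
If $\delta=2$ then $\chi\le4$. If $\delta=3$ then $\chi\le7$. If $\delta=4$ then $\chi\le8$ or $\chi=10$.
\end{proposition}
\begin{proof}
The number $\chi$ is at most the sum of the $\chi(\OO_Y)$ over the primary components $Y$ of $C$, and integral curves have $\chi\le1$. So it suffices to prove the assertions for a nonreduced component $Y$, of degree $n\le4$. The coefficients of $\omega$ are quartics that generate $\sI_Y$ generically.

If $Y$ is a double structure on a smooth conic, its nilradical is a line bundle quotient of the conormal bundle of the conic, which has degree $-6$. The kernel is generically generated by quartics, so it has degree $\ge-8$. Hence $\chi(\OO_Y)\le4$.

So let $Y$ be supported on $L$. If $I_Y\subset I^2$, then either $I_Y=I^2$ and $\chi(\OO_Y)=1$, or $n=4$. In the latter case the same argument, applied to $\sI_L^2/\sI_L^3=\OO_L(-2)^{\oplus3}$, gives $\chi(\OO_Y)\le4$.

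Assume then that some coefficient $G$ is not in $I^2$. Through the projection $(z:w)$, $\OO_Y$ is a locally free $\OO_L$-algebra with generic fibre $\mathbb C(L)[\tau]/(\tau^n)$. The order in $\tau$ gives the usual Cohen--Macaulay filtration \cite{N}. Its quotients are line bundles $M_0=\OO_L,M_1,\dots,M_{n-1}$, with $M_i\otimes M_j\subset M_{i+j}$ for $i+j<n$. Let $a=\deg M_1$, and let $F_0$ define the double line in $Y$. Then:
\begin{itemize}
\item[$(*)$] if a form in $I^j$, with $j<n$, has order greater than $j$ in $\tau$, then $F_0$ divides its part of degree $j$ in $x,y$.
\end{itemize}
In particular $G\equiv pF_0\pmod{I^2}$ with $\deg p=2-a\ge0$. This settles $n=2$.

We claim that $\deg M_i\le ia+\deg p$ for $i=2,3$. Locally on $L$, choose $\tau$ so that $u=F_0$ and $\tau$ generate $I$. Write $G=pu+q_{20}\tau^2+q_{11}\tau u+q_{30}\tau^3+\cdots$. Then $u=\lambda\tau^2+\mu\tau^3$ in the generic fibre, where $p\lambda=-q_{20}$ and $p\mu=-q_{30}-q_{11}\lambda$. An element of $\OO_Y$ of order $\ge2$ has the form $b_1u+b_2\tau^2+b_3\tau u+b_4\tau^3$ with $b_i\in\OO_L$. Its coefficient of $\tau^2$ lies in $p^{-1}\OO_L$. If that coefficient vanishes, then $b_1\lambda$ is regular, so the coefficient $b_1\mu+b_3\lambda+b_4$ of $\tau^3$ lies in $p^{-1}\OO_L$. This proves the claim.

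Hence $\chi(\OO_Y)\le2a+5$ for $n=3$, and $\chi(\OO_Y)\le4a+8$ for $n=4$. Two cases remain.

\emph{Case $a=2$, $n\ge3$.} By $(*)$, a quartic in $I_Y\cap I^2$ lies in $I^3$. So $\omega\equiv G\,d\ell\pmod{I^3}$ for a linear form $\ell\ne0$. The Euler relation gives $G\ell\in I^3$, which is impossible.

\emph{Case $a=1$, $n=4$.} Here $Y=C$ and $\chi=5+\deg M_2+\deg M_3\ge10$. As $c_3=23-2\chi\ge0$, we only have to exclude $\chi=11$. In that case $\deg M_2=2$ and $\deg M_3=4$.

The triple line $Y_3\subset Y$ has $h^0(\OO_{Y_3}(3))=15$, while cubics modulo $I^3$ form a space of dimension $16$. So some cubic $F\notin I^3$ vanishes on $Y_3$. By $(*)$ we may assume $F\equiv F_0\pmod{I^2}$. Then $F$ and $I^3$ generate $\sI_{Y_3}$. Also by $(*)$, every quartic in $I_{Y_3}$ is $\ell F+\kappa$ with $\ell$ linear and $\kappa\in I^3$.

The quotient $M_3/M_1^{\otimes3}$ has length one and is generated by $F$; say it is supported at $z=0$. So $\ell F+\kappa\in I_Y$ forces $\ell\in\langle x,y,z\rangle$. Moreover $xF,yF\in I_Y$, and the quartics in $I_Y\cap I^3$ lie in $I^4$ by $(*)$. Therefore
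\[
\omega\equiv(zF+\kappa)\,d\ell_0+F(x\,d\ell_1+y\,d\ell_2)\pmod{I^4},
\]
with $\kappa\in I^3$, the $\ell_i$ linear, and $\ell_0\neq0$. The Euler relation reads
\[
F(z\ell_0+x\ell_1+y\ell_2)+\kappa\ell_0\in I^4.
\]
It gives first $\ell_0\in I$, say $\ell_0=x$, and then $zx+x\ell_1+y\ell_2=0$. Thus $\ell_2$ is a multiple of $x$.

Modulo $x$, the coefficients of $dy,dz,dw$ are now constant multiples of $y^4$, and the Euler relation forces them to vanish. So $Z$ contains a quartic curve in the plane $x=0$. That curve must be $C$, contradicting $\chi=11$.
\end{proof}

\subsection{Case \texorpdfstring{$c_2(T_\sD)=8$ or $9$}{c2 = 8 or 9}}
Lemma \ref{lem:form} applies to double lines with $-1\le a\le2$. Take $\omega_0=0$ if $a\le1$, and $\omega_0=F_0\,dx-\frac x3d''F_0$ if $a=2$. This gives the row $c_2=9$.

Next let $-1\le a\le1$, $b\ge0$ and $0\le a+b\le2$. Put $G=pF_0+q$, with $p$ and $q$ general of bidegrees $(0,b)$ and $(2,a+b)$. Let $C$ be the triple line defined generically by $I^3+(G)$. In the local computation above, $q_{20}$ does not vanish at the zeros of $p$. So $\deg M_2=2a+b$ and $\chi=3+3a+b$, which takes all values from $1$ to $7$.

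Lemma \ref{lem:form} applies with $\omega_0=0$ if $a+b\le1$. If $a+b=2$, it applies with $\omega_0=G\,dx-\frac xbF_0\,dp-\frac x2d''q$, since $xF_0\in I_C$. This completes the row $c_2=8$.

\subsection{Case \texorpdfstring{$c_2(T_\sD)\le7$}{c2 at most 7}}
Put $L_1=L$, $L_2=\{z=w=0\}$, $\theta_1=x\,dy-y\,dx$ and $\theta_2=z\,dw-w\,dz$. Outside $L_1\cup L_2$, the forms $\theta_1,\theta_2$ are a basis of the annihilator of the vector field $v=x\partial_x+y\partial_y$.

\begin{example}[Two double lines and their transversals]\label{ex:two}
Points of $\PP^1\times\PP^1$ correspond to lines meeting $L_1$ and $L_2$. Take $k\le4$ general points, with corresponding lines $N_1,\dots,N_k$. They impose independent conditions on forms of bidegree $(1,2)$. They are also cut out by such forms as a scheme, since two such curves meet in four points. The same holds in bidegree $(2,1)$.

Let $-1\le a_1,a_2\le2$ with $k\le2a_i+3$. Choose irreducible forms $F_1,F_2$ of bidegrees $(1,a_1+1)$ and $(a_2+1,1)$ through the $k$ points. They define double lines $D_1,D_2$ on $L_1,L_2$. Choose nonzero multiples $G_1,G_2$ of them, of bidegrees $(1,3)$ and $(3,1)$. Put
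\[
\omega=G_1\,dx-\tfrac x3\,d''G_1+G_2\,dz-\tfrac z3\,d'G_2+A\theta_1+B\theta_2,
\]
with $A,B$ of bidegrees $(1,2)$ and $(2,1)$. This form vanishes on $D_1\cup D_2$. It vanishes on the $N_j$ exactly when $A$ and $B$ take prescribed values at the $k$ points. Choose $A,B$ general with this property.

The zeros of $\omega$ lie on the surface $\omega(v)=xG_1-zG_2=0$. Away from the lines $L_i$ and $N_j$, the values of $A$ and $B$ can be varied freely, so there are finitely many zeros there. Along $N_j$ the linear parts of $A$ and $B$ can be varied freely, so $Z$ is generically reduced along $N_j$.

Along $L_1$, the coefficient of $dx$ has linear part $G_1$. The coefficient of $dw$ has bidegree $(2,2)$ and is not divisible by $F_1$, as $B$ is general. So $Z=D_1$ generically along $L_1$, and likewise $Z=D_2$ generically along $L_2$.

Each $N_j$ meets $D_1\cup D_2$ in length $4$. Hence $\delta=4+k$, $\chi=a_1+a_2+4-3k$, and
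\[
(c_2,c_3)=\bigl(7-k,\ 15-k-2(a_1+a_2)\bigr).
\]
For $c_2=7,6,5,4,3$, this gives all $c_3\equiv c_2\pmod 2$ in $[7,19]$, $[6,18]$, $[5,13]$, $[4,12]$, $[3,7]$, respectively.
\end{example}

\begin{example}[A quadruple line]
Let $F=xz^2+yw^2$. Let $q(x,y)$ be a squarefree quadratic form prime to $xy$. Let $c(x,y)$ be a general scalar multiple of a product of three distinct linear forms, of which $k\le2$ divide $xy$ and $j\le1$ divide $q$. Put
\[
\omega=F\theta_2+\tfrac12(F\,dq-q\,d''F)+c\,\theta_1.
\]
Its coefficients are
\[
A_x=\tfrac12Fq_x-cy,\quad A_y=\tfrac12Fq_y+cx,\quad A_z=-wF-qxz,\quad A_w=zF-qyw.
\]
From $zA_z+wA_w=-qF$, we see that the zeros outside $L$ are given by $F=c=qxz=qyw=0$. Apart from finitely many points, they consist of:
\begin{itemize}
\item the line $x=w=0$, if $x$ divides $c$;
\item the line $y=z=0$, if $y$ divides $c$;
\item the pair of lines $\ell=F=0$, if $\ell$ is a common factor of $c$ and $q$.
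\end{itemize}
The scheme $Z$ is generically reduced along these lines. For the first two, $A_z$ and $A_w$ have independent differentials. For the pair, $F$ and $q$ are transverse coordinates, and $A_w$ and $A_x$ have independent differentials because the scalar in $c$ is general.

On the surface $A_w=0$, near the generic point of $L$, we have $(x,y)=\tau(w^2,-z^2)+O(\tau^3)$ and $F=qyw/z$. So $A_x,A_y,A_z$ have order at least $4$ in $\tau$. The coefficient of $\tau^4$ in $A_x$ is $y(qq_xw/(2z)-c)$, evaluated at $(x,y)=(w^2,-z^2)$. It is nonzero, since its two terms have opposite parity in $w$.

The component of $C$ along $L$ is thus defined by $(A_z,A_w)+I^4$. It lies locally on a smooth surface, so $M_i=\OO_L(i)$ and its Euler characteristic is $10$. Each of the lines above meets it in length $4$, and they meet $L$ at distinct points. Hence $\delta=4+k+2j$, $\chi=10-3k-7j$ and $c_3=3-k$. We obtain
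\[
(7,3),\ (6,2),\ (5,1),\ (5,3),\ (4,2),\ (3,1).
\]
\end{example}

\begin{example}[The pair $(6,4)$]
Let $Q=xw-yz$, $L_3=\{x=z,\ y=w\}$ and $\theta_3=(x-z)\,d(y-w)-(y-w)\,d(x-z)$. Then $\theta_3(v)=Q$. Let $G_1=xz^2+yw^2$ and $G_2=x(xw+yz)$, and let $*$ exchange $(x,y)$ with $(z,w)$. With general linear forms $\ell(x,y)$ and $\ell'(z,w)$, put $\omega=\sum R_i\theta_i$, where
\[
R_1=G_2^*-G_2+Q\ell',\qquad R_2=G_1^*-G_1+Q\ell,\qquad R_3=G_1+G_2.
\]
Off the quadric $Q=0$, the $\theta_i$ are a frame, and the zeros are finite in number because $\ell$ and $\ell'$ are general. At a point $(\lambda\sigma,\lambda\tau,\mu\sigma,\mu\tau)$ of the quadric,
\[
\omega=\lambda\mu(\lambda-\mu)\bigl(\mu(\sigma^3+\tau^3)(\sigma\,dy-\tau\,dx)-2\lambda\sigma^2\tau(\sigma\,dw-\tau\,dz)\bigr).
\]
So $C$ is supported on $L_1\sqcup L_2\sqcup L_3$. This formula and $\omega(v)=QR_3$ show that $C$ is reduced along $L_3$.

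The form $\omega$ vanishes on the double line $I^2+(G_1)$. At a general point of $L_1$, complete $\theta_2,\theta_3$ to a frame. The components of $\omega$ along $\theta_2$ and $\theta_3$ have linear parts $-G_1$ and $G_1$. The quadratic part of their sum is $Q\ell$ plus terms independent of $\ell$, so it is not a multiple of $G_1$. Hence $C$ equals this double line along $L_1$. In the same way, $C$ is defined by $(z,w)^2+(xw+yz)$ along $L_2$. Thus $\delta=5$, $\chi=3+2+1$ and $c_3=4$.
\end{example}

\begin{example}[The pair $(6,0)$]
With $F=xz^2+yw^2$, take
\[
\omega=F\theta_1+x^3(x\,dz-z\,dx)+y^3(y\,dw-w\,dy).
\]
Then $Z$ is defined by $J=(x^4,\,y^4,\,yF+zx^3,\,xF-wy^3)$. On the chart $z\ne0$ we have $I=(F,y)$. Put $J_0=I^4+FI^2$. Then $I^4\subset J+IJ_0$ and $FI^2\subset J+I^4$, so $J_0\subset J$ by Nakayama's lemma.

The quotient by $J_0$ is free over $\OO_L$, with basis $1,y,y^2,y^3,F,xF,yF$. In it, the last two generators of $J$ are killed by $I$, and they eliminate $xF$ and $yF$. So $\OO_Z$ is free of rank $5$ over $\OO_L$. The chart $w\ne0$ is analogous. Thus $Z=C$ has degree $5$, $T_\sD$ is locally free, and $c_3=0$.
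\end{example}

\begin{example}[The remaining pairs]\label{ex:last}
Smooth elliptic and rational quartics are cut out by cubics. Lemma \ref{lem:form} gives $(7,23)$ and $(7,21)$.

Let $E$ be the kernel of $(x^3,y^3,xz^2+yw^2)\colon\OO^{\oplus3}\to\OO(3)$. These three cubics define a local complete intersection triple line, so $E$ is locally free with $c_2(E)=6$. The Koszul relations generate $E(3)$ outside $L$. Lemma \ref{lem:sheaf} gives $(4,0)$.

Finally, let $X$ be a twisted cubic, two disjoint smooth conics, a smooth rational quartic, or a smooth elliptic quartic. By \cite[Theorem 4.1]{H1}, a general section of $\omega_X(1)$ gives a reflexive extension
\[
0\longrightarrow\OO\longrightarrow E(3)\longrightarrow\sI_X(3)\longrightarrow0,
\]
with $c_2(E)=\deg X$ and $c_3=\deg X-2\chi(\OO_X)$. In each case $X$ lies on two cubics without a common factor, so Lemma \ref{lem:sheaf} applies. We obtain $(1,1)$, $(2,0)$, $(2,2)$ and $(2,4)$.
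\end{example}

Examples \ref{ex:two}--\ref{ex:last}, together with the maxima from Section \ref{sec:max}, cover all entries of Table \ref{table} with $c_2\le7$. This completes the proof of the Main Theorem.

\end{document}
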